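\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\cor}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\edge}{\mathrel{\relbar\joinrel\relbar}}
\newcommand{\dedge}{\mathrel{\Relbar\joinrel\Relbar}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Weierstrass Points and Topological Recursion in Genus $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $V$ be a smooth projective variety, and let $\{\gamma_a\}$ and
$\{\gamma^a\}$ be dual bases of $H^\bullet(V,\Q)$. Write
$\cor{\tau_{k_1}(x_1)\dots\tau_{k_n}(x_n)}_g$ for the genus $g$ descendent
Gromov--Witten correlators of $V$, as power series on the large phase
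space. A boundary expression for a monomial in the cotangent classes $\psi_i$
on $\Mbar_{g,n}$ gives a recursion among these series, called a topological
recursion relation. In genus $0$ and $1$, the class $\psi_i$ itself has such an
expression. In genus $2$, one needs two quadratic monomials: $\psi_1^2$,
treated by Mumford \cite{Mumford}, and $\psi_1\psi_2$, treated by Getzler
\cite{Getzler}.

The purpose of this paper is to give a short, direct proof of Getzler's
formula. We state it in his notation for boundary classes, which is recalled in
Section~\ref{graphs}.

\begin{theorem} \label{main}
In the rational Chow ring of $\Mbar_{2,2}$, and hence in cohomology,
\begin{align*}
\psi_1\psi_2 &= 3\,\delta_{22} + \tfrac{13}{5}\,\delta_{11|}
+ \tfrac45\,(\delta_{11|1}+\delta_{11|2}) - \tfrac45\,\delta_{11|12} \\
&\quad + \tfrac{23}{120}\,\delta_{01|}
+ \tfrac{5}{120}\,(\delta_{01|1}+\delta_{01|2})
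- \tfrac{3}{120}\,\delta_{01|12} \\
&\quad + \tfrac{7}{15}\,\delta_{0|} + \tfrac1{15}\,(\delta_{0|1}+\delta_{0|2})
- \tfrac1{15}\,\delta_{0|12} + \tfrac1{72}\,\delta_{00} .
\end{align*}
\end{theorem}

In the 1998 preprint \cite{Getzler}, the last coefficient is misprinted as
$-\frac1{72}$. Our sign agrees with \cite{AL,Polito}, and is checked
independently at the end of the paper.

The proof comes from one observation: \emph{on a smooth curve of genus $2$, a
non-zero differential which vanishes at a Weierstrass point has a double zero
there, and no other zero.} Extended over the boundary, this says that the
stratum $\delta_{0|}$ is a product of two divisor classes:
\begin{equation} \label{product}
(3K_1-\lambda-\delta_1)\,(K_1+K_2-\lambda-2\delta_2-\delta_{1,2})
= \delta_{0|} , \qquad K_i=\psi_i-\delta_2 .
\end{equation}
Theorem \ref{main} is obtained by multiplying out the left-hand side.

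Getzler proved the formula in cohomology. He found the Betti numbers of
$\Mbar_{2,2}$ by mixed Hodge theory, and then the coefficients from a matrix of
intersection numbers produced by computer. Arcara and Lee \cite{AL} keep
Getzler's Betti numbers, and recover the coefficients from Lee's invariance
constraints, a linear system in fifteen unknowns. Other routes pass through
theorems valid in all genera. Ionel \cite{Ionel}, Faber and Pandharipande
\cite{FP} and Graber and Vakil \cite{GV} use relative stable maps to show that
monomials of degree $g$ in the $\psi_i$ are boundary classes, and it is observed
in \cite[\S5.12]{GV} that this leads to a proof of Getzler's formula. Pixton's
double ramification relations give algorithms for such boundary expressions
\cite{CJWZ,JW}. In view of these results, we claim no novelty for the passage
from cohomology to the Chow ring. What \eqref{product} offers is that it yields
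the existence of the relation and its fourteen coefficients together, without
Betti numbers, virtual classes, test families or linear equations.

In method, we follow Mumford, who obtained relations by evaluating
differentials at points. The closest later works are the following.
Belorousski and Pandharipande \cite{BP} use loci of Weierstrass points and
conjugate pairs, studied through admissible covers, to construct a different
relation, on $\Mbar_{2,3}$. The second factor of \eqref{product} is their
divisor of conjugate pairs, minus $\delta_2$. Chen and Tarasca
\cite[\S4.1]{ChT} find $\delta_{0|}$ as one of three components of the
intersection of the two Weierstrass divisors of $\Mbar_{2,2}$ (see also
\cite{CaT}). Their identity is deduced from a calculation \cite{Tarasca} which
relies on Getzler's results.

Part 1 fixes notation, lists the standard formulas we use, and translates
Theorem \ref{main} into a recursion relation. Part 2 contains the proof. No
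result of \cite{Getzler} is used.

\part{Tautological classes}

\section{Dual graphs} \label{graphs}

We work with stacks over $\C$, and Chow rings with rational coefficients. A
stable graph $G$ determines a gluing map
$\xi_G:\prod_v\Mbar_{g(v),n(v)}\to\Mbar_{g,n}$, whose image has class
\begin{equation} \label{aut}
[G] = \frac{1}{|\Aut(G)|}\,\xi_{G*}1 .
\end{equation}
Forgetful maps are flat with reduced fibres, so the pullback of $[G]$ is the sum
of the distinct classes obtained by attaching the new legs to $G$.

Write $g_I$ for a vertex of genus $g$ carrying the legs $I$. An edge is written
$\edge$, a pair of parallel edges $\dedge$, and a loop is a superscript
$\circ$. On $\Mbar_2$, the classes $\delta_0$, $\delta_1$, $\delta_{01}$ and
$\delta_{00}$ have graphs $1^\circ$, $1\edge1$, $0^\circ\edge1$ and
$0^{\circ\circ}$. On $\Mbar_{2,2}$, we have the following classes, where
$\{i,j\}=\{1,2\}$.
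$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c||l|c|c}
 & G & |\Aut(G)| & & G & |\Aut(G)| \\ \hline
\delta_0 & 1^\circ_{12} & 2 & \delta_{01|} & 0^\circ_{12}\edge1 & 2 \\
\delta_{1,1} & 1_1\edge1_2 & 1 & \delta_{01|i} & 0^\circ_j\edge1_i & 2 \\
\delta_{1,2} & 1_{12}\edge1 & 1 & \delta_{01|12} & 0^\circ\edge1_{12} & 2 \\
\delta_2 & 0_{12}\edge2 & 1 & \delta_{0|} & 0_{12}\dedge1 & 2 \\
\delta_{11|} & 1\edge0_{12}\edge1 & 2 & \delta_{0|i} & 0_j\dedge1_i & 2 \\
\delta_{11|i} & 1_i\edge0_j\edge1 & 1 & \delta_{0|12} & 0_{12}\edge1^\circ & 2\\
\delta_{11|12} & 0_{12}\edge1\edge1 & 1 & \delta_{00} & 0^{\circ\circ}_{12} & 8
\end{array}
$$
We use $\Delta$ in place of $\delta$ for the corresponding closed substack.
Classes pulled back from $\Mbar_2$ keep their names. Thus
$$
\delta_1=\delta_{1,1}+\delta_{1,2} , \qquad
\delta_{01}=\delta_{01|}+\delta_{01|1}+\delta_{01|2}+\delta_{01|12} .
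$$
Finally, $\delta_{22}$ is the pushforward of the cotangent class from
$\Delta_2\cong\Mbar_{2,1}$.

\section{Tautological classes in genus $1$ and $2$}

Let $\EE$ be the Hodge bundle, with Chern classes $\lambda=\lambda_1$ and
$\lambda_2$. We use the usual rules for restriction to the boundary
\cite[Chapter XVII]{ACG}. Under a gluing map, $\lambda$ pulls back to the sum of
the classes $\lambda$ of the factors. The normal bundle of the map which glues
the points $k$ and $l$ has class $-\psi_k-\psi_l$.

On $\Mbar_{1,n}$, let $d_S$, for $|S|\ge2$, be the divisor of curves with a
rational tail carrying exactly the points $S$, and let $\delta_0$ be the divisor
of curves with a non-separating node. The equalities
$\psi_1=\lambda=\delta_0/12$ on $\Mbar_{1,1}$ pull back to
\begin{equation} \label{one}
\lambda=\tfrac1{12}\,\delta_0 , \qquad \psi_i=\lambda+\sum_{S\ni i}d_S .
\end{equation}

On $\Mbar_2$, we quote two formulas from \cite{Mumford}:
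\begin{equation} \label{lambda}
10\,\lambda=\delta_0+2\,\delta_1 , \qquad 2\,\lambda_2=\lambda^2 .
\end{equation}
By \eqref{aut} and \eqref{one}, $\lambda\delta_0=\frac16\delta_{00}$ and
$\lambda\delta_1=\frac1{12}\delta_{01}$. Therefore
\begin{equation} \label{lambda2}
\lambda_2=\tfrac1{20}\,\lambda(\delta_0+2\delta_1)
=\tfrac1{120}\,(\delta_{00}+\delta_{01}) .
\end{equation}

Regard $\Mbar_{2,1}$ as the universal curve over $\Mbar_2$. Its cotangent class
is $K=c_1(\omega)$, where $\omega$ is the relative dualizing sheaf. Let
$\rho_i:\Mbar_{2,2}\to\Mbar_{2,1}$ be the map which \emph{keeps} the $i$th
point, and put $K_i=\rho_i^*K$. Then
\begin{equation} \label{K}
K_i=\psi_i-\delta_2 , \qquad \psi_i\delta_2=0 , \qquad
K_i\delta_2=\delta_{22} .
\end{equation}

\section{Topological recursion relations}

This section is not needed for the proof of Theorem \ref{main}. Repeated indices
are summed, and the signs due to odd cohomology classes are suppressed.
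Following Liu \cite{Liu}, extend the correlators linearly over power series, and
set
$$
T(\tau_k(x))=\tau_{k+1}(x)-\cor{\tau_k(x)\gamma_a}_0\,\gamma^a .
$$
For a class $\alpha$ on $\Mbar_{g,n}$ and insertions $X_i=\tau_{k_i}(x_i)$,
define $\cor{\alpha;X_1\dots X_n}_g$ by multiplying each integrand of
$\cor{X_1\dots X_n}_g$ by the pullback of $\alpha$ along
$\Mbar_{g,n+m}(V,\beta)\to\Mbar_{g,n}$. Two standard rules, valid in every
genus, turn relations on $\Mbar_{g,n}$ into relations among correlators (see
also \cite{LP}).
\begin{enumerate}
\item \emph{Splitting} \cite{Behrend}. For
$\alpha=\xi_{G*}\bigl(\prod_v\alpha_v\bigr)$, the correlator is the product of
the correlators of the classes $\alpha_v$, with $\gamma_a$ and $\gamma^a$
inserted at the two ends of each edge.
\item \emph{Comparison of cotangent lines} \cite{KM}. If $\alpha$ is a monomial
in the cotangent classes, multiplying it by $\psi_i$ has the same effect as
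replacing $X_i$ by $T(X_i)$.
\end{enumerate}
Applying these rules to Theorem \ref{main}, and dividing by the orders of the
automorphism groups in the table, we obtain Getzler's recursion relation:
\begin{align*}
\cor{T(X_1)T(X_2)}_2
&= 3\,\cor{X_1X_2\gamma_a}_0\cor{T(\gamma^a)}_2
+ \tfrac{13}{10}\cor{X_1X_2\gamma_a\gamma_b}_0\cor{\gamma^a}_1\cor{\gamma^b}_1\\
&\quad - \tfrac45\cor{X_1X_2\gamma_a}_0\cor{\gamma^a\gamma_b}_1\cor{\gamma^b}_1
+ \tfrac{23}{240}\cor{X_1X_2\gamma_a\gamma^a\gamma_b}_0\cor{\gamma^b}_1 \\
&\quad - \tfrac1{80}\cor{X_1X_2\gamma^b}_1\cor{\gamma_a\gamma^a\gamma_b}_0
+ \tfrac7{30}\cor{X_1X_2\gamma_a\gamma_b}_0\cor{\gamma^a\gamma^b}_1 \\
&\quad - \tfrac1{30}\cor{X_1X_2\gamma_a}_0\cor{\gamma^a\gamma_b\gamma^b}_1
+ \tfrac1{576}\cor{X_1X_2\gamma_a\gamma^a\gamma_b\gamma^b}_0 \\
&\quad + R(X_1,X_2)+R(X_2,X_1) ,
\end{align*}
where
\begin{align*}
R(X_1,X_2) &=
\tfrac45\cor{X_1\gamma^a}_1\cor{X_2\gamma_a\gamma_b}_0\cor{\gamma^b}_1
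+ \tfrac1{48}\cor{X_1\gamma^b}_1\cor{X_2\gamma_a\gamma^a\gamma_b}_0 \\
&\quad + \tfrac1{30}\cor{X_1\gamma^a\gamma^b}_1\cor{X_2\gamma_a\gamma_b}_0 .
\end{align*}
This agrees with the form given in \cite{AL}. A few of its terms are misprinted
in the preprint \cite{Getzler}.

\part{The boundary expression for $\psi_1\psi_2$}

\section{The Weierstrass divisor}

Stable curves of genus $2$ are of two kinds (see, for example,
\cite[\S3]{Larson}). For each kind, we choose a basis $\phi_1,\phi_2$ of $\EE$
over the versal deformation of the curve $C$.

If $C$ has no separating node, then $\omega$ is generated by its global
sections. The canonical map presents the family as a double cover $y^2=f(x)$ of
$\mathbb{P}^1$, and we take
$$
\phi_1=\frac{dx}{y} , \qquad \phi_2=x\,\frac{dx}{y} .
$$
We may assume that $x$ is finite at any given points of $C$. Then $\phi_1$
generates $\omega$ at those points.

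Otherwise, $C$ is the union of two irreducible curves $E_1$ and $E_2$ of
arithmetic genus $1$, meeting at a node. Near this node, the family is $uv=t$,
where $t$ is an equation for $\Delta_1$, and $\omega$ is generated by
$\theta=du/u=-dv/v$. Let $E_1$ be the branch $v=0$. Over $t=0$, let $\phi_i$ be
a generator of the dualizing sheaf of $E_i$, extended by zero to the other
component, and extend $\phi_1,\phi_2$ to a local basis of $\EE$. Since $\phi_1$
vanishes on $\{u=0\}$ and is a unit times $du=u\theta$ on $\{v=0\}$, and
similarly for $\phi_2$, we have
\begin{equation} \label{node}
\phi_1=e_1u\,\theta , \qquad \phi_2=e_2v\,\theta
\end{equation}
near the node, where $e_1$ and $e_2$ are units.

The following facts are due to Mumford \cite{Mumford} and to Eisenbud and Harris
\cite{EH}. We include the proofs, which are immediate from \eqref{node}. Let
$\Sigma\subset\Mbar_{2,1}$ be the locus of separating nodes, whose graph is
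$1\edge0_1\edge1$.

\begin{lemma} \label{W}
\textup{(a)} $[\Sigma]=K^2-\lambda K+\lambda_2$.

\textup{(b)} There is an effective divisor $W\subset\Mbar_{2,1}$ of class
$3K-\lambda-\delta_1$ which is finite over $\Mbar_2$, is disjoint from $\Sigma$,
and has equation $y=0$ away from $\Delta_1$.
\end{lemma}

\begin{proof}
Evaluation of differentials is a section $(\phi_1,\phi_2)$ of
$\EE^\vee\otimes\omega$. It vanishes only on $\Sigma=\{u=v=0\}$, and does so
transversally, by \eqref{node}. Taking the second Chern class proves (a).

The Wronskian $\phi_1^2\,d(\phi_2/\phi_1)$, where $d$ is the differential along
the fibres, is a section of $\omega^3\otimes\det\EE^\vee$. Away from $\Delta_1$,
it equals $y\,\phi_1^3$. Near a separating node, it equals
$$
\phi_1\phi_2\,d\log(\phi_2/\phi_1)
= t\,e_1e_2\,\theta^2\,\bigl(d\log(e_2/e_1)-2\theta\bigr) .
$$
This is $t$ times a generator of $\omega^3$, because $du=u\theta$ and
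$dv=-v\theta$ vanish at the node. Every component of a fibre over $\Delta_1$
passes through the separating node. Hence the divisor of the Wronskian is
$\Delta_1+W$, where $W$ is effective, misses $\Sigma$, and contains no component
of any fibre.
\end{proof}

\section{A product of two divisors}

Denote the second factor of \eqref{product} by
$$
N = K_1+K_2-\lambda-2\delta_2-\delta_{1,2}
= \psi_1+\psi_2-\lambda-4\delta_2-\delta_{1,2} .
$$

\begin{proposition} \label{key}
On $\Mbar_{2,2}$, we have $(3K_1-\lambda-\delta_1)\,N=\delta_{0|}$.
\end{proposition}

\begin{proof}
The maps $\rho_1$ and $\rho_2$ assign to a point of $\Mbar_{2,2}$ a stable curve
$C$ of genus $2$ and two points $p_1,p_2\in C$, which may be singular or equal.
The determinant
$$
s=\phi_1(p_1)\,\phi_2(p_2)-\phi_2(p_1)\,\phi_1(p_2)
$$
is a section of a line bundle of class $K_1+K_2-\lambda$. The divisor
$Y=\rho_1^{-1}(W)$ has class $3K_1-\lambda-\delta_1$. It therefore suffices to
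prove the equality of cycles
\begin{equation} \label{div}
\Div(s|_Y)=2\,\Delta_2|_Y+\Delta_{0|}+\Delta_{1,2}|_Y .
\end{equation}

We first find the zeros of $s$ on $Y$. If $C$ has no separating node, then $s$
is a unit times $x(p_2)-x(p_1)$. As $y(p_1)=0$, this vanishes exactly when
$p_1=p_2$, that is, on $\Delta_2\cup\Delta_{0|}$. If $C=E_1\cup E_2$, then $p_1$
is not the separating node, by Lemma \ref{W}; say $p_1\in E_1$. Then
$\phi_2(p_1)=0\ne\phi_1(p_1)$, so $s$ vanishes exactly when $p_2\in E_1$, that
is, on $\Delta_{1,2}$. Since $W$ is finite over $\Mbar_2$, each component of
$W$, and of $Y$, dominates $\Mbar_2$. In particular, these zeros contain no
component of $Y$. It remains to compare multiplicities at a general point of
each of their components.

\emph{Along $\Delta_2$.} As $Y\cap\Delta_2\cong W$, we may assume that $C$ is
smooth. Then $y$ is a coordinate on $C$ centred at $p_1$. On $Y$, the function
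$y(p_2)$ is an equation for $\Delta_2$, and $x(p_2)-x(p_1)$ is a unit times
$y(p_2)^2$. This gives the first term of \eqref{div}.

\emph{Along $\Delta_{0|}$.} Here $p_1=p_2$ is a non-separating node. By
Weierstrass preparation, after translating $x$ by a function on the base and
multiplying $y$ by a unit, the family near the node is $y^2=x^2-4t$. Thus
$$
x=u+v , \qquad y=u-v , \qquad uv=t ,
$$
where $t$ now denotes the smoothing parameter of this node. Near a general point
of $\Delta_{0|}$, the usual coordinates on $\Mbar_{2,2}$ are the two moduli of
the nodal curve, together with $u_1$, $v_1$ and $r\ne0,1$, where
$$
p_1=(u_1,v_1) , \qquad p_2=(ru_1,v_1/r) .
$$
(The rational component has coordinate $u/u_1$ and marked points $1$ and $r$,
and $u_1,v_1$ smooth its two nodes.) In this chart,
$\Delta_{0|}=\{u_1=v_1=0\}$ and $Y=\{u_1=v_1\}$. On $Y$,
$$
x(p_2)-x(p_1)=u_1\,\frac{(r-1)^2}{r} ,
$$
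which has a simple zero along $\Delta_{0|}$. This gives the second term.

\emph{Along $\Delta_{1,2}$.} The pairs $(C,p_1)$ in $W\cap\Delta_1$ form a
family of dimension $2$, while each component of $Y\cap\Delta_{1,2}$ has
dimension $3$. So we may assume that $p_2$ is a general point of $E_1$. The
parameter $t$ of the separating node is then an equation for $\Delta_{1,2}$, and
$$
s=t\,\phi_1(p_1)\,\phi_1(p_2)\,\bigl(h(p_2)-h(p_1)\bigr) , \qquad
h=\frac{\phi_2}{t\,\phi_1} .
$$
The function $h$ is regular along $E_1$ away from the separating node. Near that
node it equals $e_2/(e_1u^2)$, by \eqref{node}, so it is not constant on
$E_1$. Hence $h(p_2)\ne h(p_1)$, and $s$ is a unit times $t$. This gives the
last term.
\end{proof}

\section{The calculation of $\psi_1\psi_2$}

To multiply out the formula of Proposition \ref{key}, we need four products,
which are all calculations in genus $1$.

\begin{lemma} \label{products}
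On $\Mbar_{2,2}$, we have $N\delta_{1,1}=0$, and
\begin{align*}
K_1\delta_{1,2} &= \tfrac1{12}\delta_{01|}+2\delta_{11|}+\delta_{11|2} , \\
N\delta_{1,2} &= \tfrac16\delta_{01|}+4\delta_{11|}
+2(\delta_{11|1}+\delta_{11|2}-\delta_{11|12}) , \\
N\delta_0 &= \tfrac16\delta_{00}+4\delta_{0|}
+2(\delta_{0|1}+\delta_{0|2}-\delta_{0|12})
+\delta_{01|}+\delta_{01|1}+\delta_{01|2}-\delta_{01|12} .
\end{align*}
\end{lemma}

\begin{proof}
In each case, we pull back by the gluing map $\xi$, labelling the branches of
the node by $3$ and $4$. We then apply \eqref{one}, and push forward using
\eqref{aut}.

For $\delta_{1,1}$, the source of $\xi$ is
$\Mbar_{1,\{1,3\}}\times\Mbar_{1,\{2,4\}}$. Here $\xi^*\delta_2=0$ and
$\xi^*\delta_{1,2}=d_{13}+d_{24}=\xi^*(\psi_1+\psi_2-\lambda)$, so $\xi^*N=0$.

For $\delta_{1,2}$, the source is $\Mbar_{1,\{1,2,3\}}\times\Mbar_{1,\{4\}}$.
Here $\xi^*\delta_2=d_{12}$ and
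$$
\xi^*\delta_{1,2}=d_{123}-\psi_3-\psi_4=-\xi^*\lambda-d_{13}-d_{23} ,
$$
the term $d_{123}$ coming from the second branch of $\Delta_{1,2}$ along
$\Delta_{11|}$. If $\lambda'$ is the Hodge class of the first factor, it follows
that
$$
\xi^*K_1=\lambda'+d_{123}+d_{13} , \qquad
\xi^*N=2(\lambda'+d_{123}+d_{23}+d_{13}-d_{12}) .
$$
The map $\xi_*$ sends $\lambda'$, $d_{123}$, $d_{23}$, $d_{13}$, $d_{12}$ to
$\frac1{12}\delta_{01|}$, $2\delta_{11|}$, $\delta_{11|1}$, $\delta_{11|2}$,
$\delta_{11|12}$ respectively.

For $\delta_0$, the source is $\Mbar_{1,4}$, and
$N\delta_0=\frac12\xi_*\xi^*N$. Here $\xi^*\delta_2=d_{12}$,
$\xi^*\delta_{1,2}=d_{34}+d_{1234}$ and
$\psi_1+\psi_2=2\lambda+\sum_S|S\cap\{1,2\}|\,d_S$, so that
\begin{align*}
\xi^*N &= \lambda+2(d_{123}+d_{124})+(d_{23}+d_{24})+(d_{13}+d_{14})-2d_{12} \\
&\quad +d_{1234}+d_{234}+d_{134}-d_{34} .
\end{align*}
Under $\frac12\xi_*$, these nine terms give, in order, the nine terms in the
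statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{lambda}, $\lambda+\delta_1=\frac1{10}\delta_0+\frac65\delta_1$. Since
$N\delta_{1,1}=0$, Proposition \ref{key} reads
$$
K_1N=\tfrac13\,\delta_{0|}+\tfrac1{30}\,N\delta_0+\tfrac25\,N\delta_{1,2} .
$$
On the other hand, $N=\psi_2+(K_1-\lambda)-3\delta_2-\delta_{1,2}$. We multiply
this by $K_1$, using \eqref{K}, Lemma \ref{products}, and the pullback
$K_1(K_1-\lambda)=\delta_{11|}+\delta_{11|2}-\lambda_2$ of Lemma \ref{W}(a):
$$
K_1N=\psi_1\psi_2-\lambda_2-3\,\delta_{22}-\delta_{11|}
-\tfrac1{12}\,\delta_{01|} .
$$
Comparing the two expressions gives
$$
\psi_1\psi_2=3\,\delta_{22}+\delta_{11|}+\tfrac1{12}\,\delta_{01|}
+\tfrac13\,\delta_{0|}+\lambda_2+\tfrac1{30}\,N\delta_0
+\tfrac25\,N\delta_{1,2} .
$$
Substituting \eqref{lambda2} and Lemma \ref{products}, we conclude that
\begin{align*}
\psi_1\psi_2 &= 3\,\delta_{22}+\bigl(1+\tfrac85\bigr)\delta_{11|}
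+\tfrac45(\delta_{11|1}+\delta_{11|2}-\delta_{11|12})
+\bigl(\tfrac1{12}+\tfrac1{120}+\tfrac1{30}+\tfrac1{15}\bigr)\delta_{01|} \\
&\quad +\bigl(\tfrac1{120}+\tfrac1{30}\bigr)(\delta_{01|1}+\delta_{01|2})
+\bigl(\tfrac1{120}-\tfrac1{30}\bigr)\delta_{01|12} \\
&\quad +\bigl(\tfrac13+\tfrac2{15}\bigr)\delta_{0|}
+\tfrac1{15}(\delta_{0|1}+\delta_{0|2}-\delta_{0|12})
+\bigl(\tfrac1{120}+\tfrac1{180}\bigr)\delta_{00} . \qedhere
\end{align*}
\end{proof}

To check the sign of the last coefficient, integrate both sides against
$\psi_1^3$. The dilaton equation and the well-known value
$\int_{\Mbar_{2,1}}\psi_1^4=\frac1{1152}$ give $\frac1{384}$ on the left. On the
right, only $\delta_{01|12}$, $\delta_{0|1}$ and $\delta_{00}$ contribute, with
integrals $\frac1{48}$, $\frac1{48}$ and $\frac18$, and indeed
$$
\Bigl(-\frac3{120}+\frac1{15}\Bigr)\frac1{48}+\frac1{72}\cdot\frac18
=\frac1{384} .
$$

\end{document}
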